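\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\shd}{\mathcal{D}}
\newcommand{\she}{\mathcal{E}}
\newcommand{\shl}{\mathcal{L}}
\newcommand{\shm}{\mathcal{M}}
\newcommand{\shn}{\mathcal{N}}
\newcommand{\sho}{\mathcal{O}}
\newcommand{\shr}{\mathcal{R}}
\newcommand{\shs}{\mathcal{S}}
\newcommand{\Db}{\mathcal{D}b}
\newcommand{\shom}{\mathcal{H}om}
\newcommand{\rhom}{R\mathcal{H}om}
\newcommand{\thom}{\mathcal{T}hom}
\newcommand{\tmu}{\mathcal{T}\mu hom}
\newcommand{\tnu}{\mathcal{T}\nu hom}
\newcommand{\plus}{\mathbin{\widehat{+}}}
\newcommand{\rsect}{\mathrm{R}\Gamma}
\newcommand{\Rc}{D^b_{\R-c}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
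\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Temperate solutions of regular $\shd$-Modules:\\
micro-support and Cauchy problem by comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kashiwara, Monteiro Fernandes and Schapira bounded the micro-support of the
temperate holomorphic and microfunction solutions of a system regular along an
involutive manifold, and solved a Cauchy problem for it. We give a short proof
of their three theorems, using ordinary sheaves only. The proof rests on one
fact: the compactly supported cohomology of a temperate relative de Rham complex
embeds in that of a complex defined without growth conditions.
\end{abstract}

\section{Introduction}

As long as no growth is prescribed, the propagation of solutions of linear
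analytic systems is governed by two estimates of sheaf theory
\cite[Corollaries 6.4.5 and 6.4.3]{KS1}. For bounded complexes of sheaves $F$
and $G$ on a manifold,
\begin{align}
SS(\rhom(F,G))&\subset SS(G)\plus SS(F)^a,\label{eq:hom}\\
SS(\mu hom(F,G))&\subset C(SS(G),SS(F)).\label{eq:muhom}
\end{align}
One takes for $G$ the complex of holomorphic solutions of a system $\shm$ on a
complex manifold $X$, and $F$ selects a space of generalized functions, for
instance hyperfunctions.

Distributions are not obtained in this way. They require the functor
$\thom(F,\sho_X)$ of \cite{K} and its microlocalization $\tmu(F,\sho_X)$ of
\cite{A}, and the system must then satisfy a condition of Levi type (see
\cite{DT}). In \cite{KMS}, Kashiwara, Monteiro Fernandes and Schapira treated
an arbitrary $\R$-constructible $F$, for $\shm$ regular along an involutive
manifold $V$ in the sense of \cite{KO}. Their main estimate is
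\begin{equation}\label{eq:main}
SS\bigl(\rhom_{\she_X}(\shm,\tmu(F,\sho_X))\bigr)\subset
\rho_V^{-1}\bigl(C_V(SS(F))^a\bigr).
\end{equation}
It is accompanied by a temperate version of \eqref{eq:hom} and by a Cauchy
theorem. The three statements are recalled in Section \ref{S:main}.

Two methods of proof are known. In \cite{KMS}, the temperate version of
\eqref{eq:hom} is proved by a microlocal Morse argument on truncated cones. The
Cauchy theorem follows by induction on real hypersurfaces, and \eqref{eq:main}
by a computation with sequences in the cotangent bundle of a normal
deformation. The second method writes the temperate solutions as an ind-object
of complexes micro-supported in $V$, and uses the theory of micro-support and
regularity for ind-sheaves of \cite{KS3}. Martins \cite{M} obtained the
temperate version of \eqref{eq:hom} in this way. Recently Sakamoto \cite{Sa}
strengthened the notion of regularity so as to bound the micro-support of
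(multi-)microlocalizations of subanalytic sheaves, which applies to
$\shd_X$-modules regular along a vector subbundle.

We show here that the three theorems follow from \eqref{eq:hom} and
\eqref{eq:muhom} applied to a single ordinary sheaf. In the model case,
$V=X\times_YT^*Y$ for a projection $f\colon X\to Y$. Let $I$ be an injective
sheaf on $Y$ containing the distributions, for example the sheaf of
hyperfunctions. The inclusion
\[
\Gamma(Y;\thom(\,\cdot\,,\Db_Y))\subset\Hom(\,\cdot\,,I)
\]
is an inclusion of \emph{exact} functors, so it remains injective on the
cohomology of any complex. It follows that the temperate solutions have no
compactly supported cohomology on a set on which $\rhom(F,f^{-1}I)$ has none
(Lemma \ref{L:comp} and Corollary \ref{C:comp}). Micro-supports and the Cauchy
problem are both controlled by vanishings of this kind. The Morse argument, the
induction and the sequences are therefore not needed, and neither are
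ind-sheaves or subanalytic sheaves.

The new point is Lemma \ref{L:comp}. The use of direct images by $f$, and the
exchange of a cut-off of the solutions for a cut-off of $F$, come from
\cite[\S 5]{KMS}. The reduction to the model case also follows \cite{KMS}, and
quotes the same results of \cite{KO} and \cite{A}. No result proved in
\cite{KMS} is used, and the analytic facts that we quote are stated where they
are needed.

\section{Notations and main results}\label{S:main}

Our notations are those of \cite{KS1}. Real manifolds are analytic and
countable at infinity, and sheaves are sheaves of $\C$-vector spaces. We write
$F_S=F\otimes\C_S$ for $S$ locally closed, and $D'F=\rhom(F,\C_X)$. The
projections of $TX$ and $T^*X$ are $\tau$ and $\pi$, the complement of the zero
section in $T^*X$ is $\dot T^*X$, and $a$ is the antipodal map.

We identify $T^*(T^*X)$ with $T(T^*X)$ as in \cite[\S 6.2]{KS1}. For a
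submanifold $V$ of $T^*X$, let
$\rho_V\colon V\times_{T^*X}T^*(T^*X)\to T_V(T^*X)$ be the resulting projection.
The definition of normal cones \cite[\S 4.1]{KS1} gives, for
$\Lambda\subset T^*X$,
\begin{equation}\label{eq:cone}
C(V,\Lambda)=\rho_V^{-1}(C_V(\Lambda)^a).
\end{equation}

Let $X$ be a complex manifold and let $F\in\Rc(\C_X)$. We denote by $\shd_X$
and $\she_X$ the rings of differential and microdifferential operators, and by
$\shd_X(k)$ and $\she_X(k)$ the operators of order at most $k$. For a coherent
$\shd_X$-module $\shm$ we set
\[
\she_X\shm=\she_X\otimes_{\pi^{-1}\shd_X}\pi^{-1}\shm,\qquad
\shs(\shm,F)=\rhom_{\shd_X}(\shm,\thom(F,\sho_X)).
\]
The following theorems are those of \cite{KMS}, with the same numbers. In the
first two, $V$ is an involutive vector subbundle of $T^*X$ and $\shm$ is a
coherent $\shd_X$-module regular along $V$.

\begin{theorem}\label{T:1}
One has $SS(\shs(\shm,F))\subset V\plus SS(F)^a$.
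\end{theorem}

\begin{theorem}\label{T:2}
Let $Z$ be a complex submanifold of $X$ such that
$T^*_ZX\cap(V\plus SS(F)^a)\subset T^*_XX$, and let $\shm_Z$ be the system
induced on $Z$. Then
\[
\shs(\shm,F)|_Z\simeq\rhom_{\shd_Z}(\shm_Z,\thom(F|_Z,\sho_Z)).
\]
\end{theorem}

The cohomology sheaves of $\tmu(F,\sho_X)$ are $\she_X$-modules \cite{A}. This
gives a meaning to the next statement.

\begin{theorem}\label{T:3}
Let $U\subset\dot T^*X$ be open and conic, let $V$ be a closed conic regular
involutive submanifold of $U$, and let $\shm$ be a coherent $\she_X|_U$-module
regular along $V$. If $\tmu(F,\sho_X)|_U$ is concentrated in one degree, then
\eqref{eq:main} holds.
\end{theorem}

\section{Regularity for $\shd$-Modules}\label{S:reg}

\begin{definition}[\cite{KO,KMS}]
A coherent $\she_X$-module is regular along $V$ if, locally on $\dot T^*X$, it
is generated by a coherent $\she_X(0)$-submodule which is stable by the
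operators in $\she_X(1)$ whose symbol of order $1$ vanishes on $V$. Such a
submodule is called a lattice. A coherent $\shd_X$-module $\shm$ is regular
along $V$ if its characteristic variety lies in $V$ and $\she_X\shm$ is regular
along $V$.
\end{definition}

By the \emph{model case} we mean the following situation. The manifold $X$ is
open in $\C^d\times Y$, with $Y=\C^e$ and coordinates $(z,y)$, the map
$f\colon X\to Y$ is the projection, and
\[
V=X\times_YT^*Y,\qquad
\shl=\shd_{X\to Y}=\shd_X\Big/\sum_j\shd_X\partial_{z_j}.
\]
By the Frobenius theorem, every involutive vector subbundle is locally of this
form. The module $\shl$ is regular along $V$, with lattice $\she_X(0)\cdot1$.
We quote two facts from \cite[\S 1]{KO}.
\begin{itemize}
\item[(R1)] A coherent submodule of a module regular along $V$ is regular
along $V$.
\item[(R2)] In the model case, a coherent $\she_X$-module regular along $V$ is,
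locally on $\dot T^*X$, a quotient of $(\she_X\shl)^N$ for some $N$.
\end{itemize}
The analogue of (R2) for $\shd_X$-modules is contained in
\cite[Lemma 3.6]{KMS}. It is needed only for Theorems \ref{T:1} and \ref{T:2},
and we include a proof. The first step is a variant of an argument of
\cite{KK}. The second is the classical construction of horizontal sections by
a radial gauge (compare \cite[I, 2.23]{De}).

\begin{lemma}\label{L:reg}
In the model case, a coherent $\shd_X$-module $\shm$ regular along $V$ is
locally a quotient of $\shl^N$ for some $N$.
\end{lemma}

\begin{proof}
We work with germs at a point, which we take as the origin. Let $(u_i)$ be a
finite system of generators, and set $M_k=\sum_i\shd_{X,0}(k)u_i$ and
$\shn_k=\sum_i\she_X(k)u_i\subset\she_X\shm$.

(i) We show that $L=\sum_{\alpha,i}\sho_{X,0}\,\partial_z^\alpha u_i$ is finite
over $\sho_{X,0}$. Near a point of the unit sphere $\Sigma\subset T^*_0X$, take
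a lattice $\shn$. For $l\gg0$, the module $\she_X(l)\shn$ contains the $u_i$.
It is stable by the $\partial_{z_j}$ and lies in some $\shn_c$. Since $\Sigma$
is compact, there is a single $c$ such that $\partial_z^\alpha u_i\in\shn_c$ at
every point of $\Sigma$, for all $\alpha$ and $i$.

The graded module $\gr M$ is finite over $\sho_{X,0}[\xi]$. Its elements killed
by a power of the ideal $(\xi)$ form a finite submodule, hence have bounded
degree. Increase $c$ so that it bounds these degrees. Suppose that
$w=\partial_z^\alpha u_i$ lies in $M_k\setminus M_{k-1}$ with $k>c$, and let
$\bar w\in\gr M$ be its symbol. For $p\in\Sigma$, the ring $\gr\she_{X,p}$ is
flat over $\sho_{X,0}[\xi]$, and
$\gr(\she_X\shm)_p\simeq\gr\she_{X,p}\otimes\gr M$ (see \cite[Ch.~II]{S}). As
$w\in\shn_{k-1}$, the image of $\bar w$ in this module is zero. So the
annihilator of $\bar w$, a homogeneous ideal, has no zero on $\Sigma$. By the
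Nullstellensatz and Nakayama's lemma it contains a power of $(\xi)$, contrary
to the choice of $c$. Hence $L\subset M_c$.

(ii) Let $v$ be a column of generators of $L$, and write
$\partial_{z_j}v=A_jv$ with holomorphic matrices $A_j$. Put
$\theta=\sum z_j\partial_{z_j}$. Solve the equation
$\partial_sg=-g\sum z_jA_j(sz,y)$ with $g|_{s=0}=1$, and set $P=g|_{s=1}$. Then
$P$ is invertible and $g=P(sz,y)$, so $\theta P=-P\sum z_jA_j$. The entries of
$Pv$ therefore generate $L$ and are killed by $\theta$. If $w$ is one of them,
then $(\theta+1)\partial_{z_j}w=0$. Now $\theta L\subset(z)L$, so $\theta$ acts
on $(z)^kL/(z)^{k+1}L$ as multiplication by $k$. By Krull's intersection
theorem $\theta+1$ is injective on $L$, and $\partial_{z_j}w=0$. Thus $\shm$ is
generated near $0$ by finitely many sections killed by all the
$\partial_{z_j}$.
\end{proof}

By (R1), the lemma can be applied again to the kernel. Hence, for every $r$,
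there is locally an exact sequence
\begin{equation}\label{eq:res}
\shl^{N_{r-1}}\to\cdots\to\shl^{N_0}\to\shm\to0.
\end{equation}
By (R2), the same holds for regular $\she_X$-modules, with $\she_X\shl$ in
place of $\shl$.

\section{Review on temperate cohomology and micro-supports}\label{S:rev}

Let $W$ be a real manifold, and write $T_W(F)=\thom(F,\Db_W)$. We use two
results of \cite[\S\S 3--4]{K}; see also \cite{KS2}.
\begin{itemize}
\item[(T1)] On $\R$-constructible sheaves, $T_W$ is an exact subfunctor of
$\shom(\,\cdot\,,\Db_W)$, and it commutes with restriction to open sets. The
sheaves $T_W(F)$ are modules over the ring of differential operators with
$C^\infty$ coefficients. In particular they are c-soft, and
$\Gamma(W;T_W(\,\cdot\,))$ is exact.
\item[(T2)] Let $Y$ be a real manifold, $W$ an open subset of $\R^m\times Y$,
and $f\colon W\to Y$ the projection. Let $DR_f(F)$ be the relative de Rham
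complex of $T_W(F)$, that is, its Koszul complex for
$\partial_1,\dots,\partial_m$, in Koszul degrees $0,\dots,m$. For
$F\in\Rc(\C_W)$ with compact support, there is a functorial isomorphism
\[
Rf_*DR_f(F)[m]\simeq T_Y(Rf_!F).
\]
\end{itemize}
Here an object of $\Rc(\C_W)$ is represented by a bounded complex of
$\R$-constructible sheaves \cite[Theorem 8.4.5]{KS1}, to which $T_W$ is applied
termwise. On a complex manifold, $\thom(F,\sho_X)$ is by definition the
Dolbeault complex of $T_X(F)$.

\begin{definition}
A \emph{test set} of $W$ is a relatively compact locally closed subset. For
$A,B\in D^b(\C_W)$, we write $A\prec B$ if, for every test set $S$,
\[
\rsect_c(S;B)=0\ \Longrightarrow\ \rsect_c(S;A)=0.
\]
\end{definition}

This relation is transitive, ignores shifts, and is preserved by restriction to
any submanifold, open or not. For fixed $B$, the objects $A\prec B$ form a
triangulated subcategory.

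\begin{lemma}\label{L:ss}
If $A\prec B$, then $SS(A)\subset SS(B)$.
\end{lemma}

\begin{proof}
We may assume that $W$ is open in a vector space. By
\cite[Proposition 5.1.1]{KS1}, $(x_0;\xi_0)\notin SS(B)$ if and only if there
are $\varepsilon>0$, a neighborhood $\omega$ of $x_0$, and a closed convex
proper cone $\gamma\ni0$ with $\xi_0<0$ on $\gamma\setminus\{0\}$, having the
following property. For all $x\in\omega$, the compact set
$\{x'\in x+\gamma;\ \langle x'-x_0,\xi_0\rangle\ge-\varepsilon\}$ lies in $W$,
and
\[
\rsect_c\bigl(\{x'\in x+\gamma;\ \langle x'-x_0,\xi_0\rangle>-\varepsilon\};
B\bigr)=0.
\]
These are vanishings on test sets, so they pass from $B$ to $A$.
\end{proof}

\begin{lemma}\label{L:dev}
Let $\shr$ be a sheaf of $\C$-algebras on $W$, let $\shn\in D^b(\shr)$, and
write $H(\,\cdot\,)=\rhom_\shr(\,\cdot\,,\shn)$. Let $\shl$ and $\shm$ be
$\shr$-modules with $H(\shl)$ and $H(\shm)$ bounded. If exact sequences
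\eqref{eq:res} exist locally for every $r$, then $H(\shm)\prec H(\shl)$ locally
on $W$.
\end{lemma}

\begin{proof}
Choose integers $b_0,b_1$ such that $\shn\in D^{\ge b_0}(\shr)$ and
$H^j_c(S;H(\shm))=0$ for all $j>b_1$ and all test sets $S$. Take
$r>\max(0,b_1-b_0)$, restrict to an open set on which \eqref{eq:res} exists,
and let $\shm'$ be the kernel of its first arrow. If $\rsect_c(S;H(\shl))=0$,
then $H^j_c(S;H(\shm))\simeq H^{j-r}_c(S;H(\shm'))$. The right side vanishes
for $j\le b_1$, and the left side for $j>b_1$.
\end{proof}

\section{Proof of Theorem \ref{T:1}}\label{S:comp}

\begin{lemma}[Comparison]\label{L:comp}
Let $f\colon W\to Y$ be as in {\rm(T2)}, and let $I$ be an injective sheaf on
$Y$ containing $\Db_Y$. For every $F\in\Rc(\C_W)$, every test set $S$ and every
$j$, there is an injection
\[
H^j_c(S;DR_f(F))\hookrightarrow H^j_c(S;\rhom(F,f^{-1}I)).
\]
In particular, $DR_f(F)\prec\rhom(F,f^{-1}I)$.
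\end{lemma}

\begin{proof}
(i) Let $F'\in\Rc(\C_W)$ have compact support, and put $Q=H^{m-j}(Rf_!F')$. The
functors $\Gamma(Y;T_Y(\,\cdot\,))$ and $\Hom(\,\cdot\,,I)$ are exact, and
$f^!I\simeq f^{-1}I[m]$. Hence (T2), (T1) and the adjunction $(Rf_!,f^!)$ give
\begin{equation}\label{eq:inj}
\begin{split}
H^j(W;DR_f(F'))&\simeq\Gamma(Y;T_Y(Q))\\
&\subset\Hom(Q,I)\simeq H^j(W;\rhom(F',f^{-1}I)),
\end{split}
\end{equation}
functorially in $F'$.

(ii) Let $\Phi$ be either $T_W$ or $\shom(\,\cdot\,,J)$ with $J$ an injective
sheaf. It is an exact functor from $\R$-constructible sheaves to c-soft
sheaves, and it commutes with restriction to open sets. If
$\omega_1\Subset\omega\Subset W$ are open and subanalytic, then
$\Phi(F_{\omega_1})$ is supported in $\overline{\omega_1}$, and we have maps
\[
\Gamma(W;\Phi(F_\omega))\to\Gamma(\omega;\Phi(F))\to
\Gamma(W;\Phi(F_{\omega_1}))\to\Gamma(\omega_1;\Phi(F)).
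\]
The composite of two consecutive arrows is the natural map. So, for a compact
set $K$,
\[
\Gamma(K;\Phi(F))\simeq\varinjlim_{\omega\supset K}\Gamma(W;\Phi(F_\omega)).
\]
Apply this to the compact sets $\overline S$ and $\overline S\setminus S$, and
take the kernel of the restriction from the first to the second. The sequences
$0\to F_{\omega'}\to F_\omega\to F_{\omega\setminus\omega'}\to0$ give
\begin{equation}\label{eq:lim}
\Gamma_c(S;\Phi(F))\simeq
\varinjlim_{(\omega,\omega')}\Gamma(W;\Phi(F_{\omega\setminus\omega'})),
\end{equation}
where $\omega\supset\omega'$ range over the relatively compact subanalytic open
neighborhoods of $\overline S$ and of $\overline S\setminus S$ respectively.

(iii) Represent $F$ by a bounded complex of $\R$-constructible sheaves, and
$f^{-1}I$ by a bounded complex of injective sheaves. Since the terms are
c-soft, applying \eqref{eq:lim} termwise gives
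\[
H^j_c(S;A(F))\simeq
\varinjlim_{(\omega,\omega')}H^j(W;A(F_{\omega\setminus\omega'})),
\]
both for $A=DR_f$ and for $A=\rhom(\,\cdot\,,f^{-1}I)$. The required injection
is the filtrant inductive limit of the injections \eqref{eq:inj} for
$F'=F_{\omega\setminus\omega'}$.
\end{proof}

In the model case, we fix such a sheaf $I$ on the real manifold underlying $Y$,
and we set
\[
G=f^{-1}I.
\]
Since $f$ is smooth, $SS(G)\subset V$ \cite[Proposition 5.4.5]{KS1}.

\begin{corollary}\label{C:comp}
In the model case, let $F\in\Rc(\C_X)$.
\begin{itemize}
\item[\rm(i)] One has $\shs(\shl,F)\prec\rhom(F,G)$.
\item[\rm(ii)] If $\shm$ is a coherent $\shd_X$-module regular along $V$, then
$\shs(\shm,F)\prec\rhom(F,G)$ locally on $X$.
\end{itemize}
\end{corollary}

\begin{proof}
The object $\shs(\shl,F)$ is the Koszul complex of $T_X(F)$ for the operators
$\partial_z,\partial_{\bar z},\partial_{\bar y}$. Filter it by the degree in
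$d\bar y$. The filtration is finite, and its graded pieces are finite sums of
shifts of the Koszul complex for $\partial_z,\partial_{\bar z}$, which is
$DR_f(F)$. So (i) follows from Lemma \ref{L:comp}. Then (ii) follows from
\eqref{eq:res} and Lemma \ref{L:dev}.
\end{proof}

Theorem \ref{T:1} is local, so we may assume that we are in the model case.
Corollary \ref{C:comp}, Lemma \ref{L:ss} and \eqref{eq:hom} then give
\[
SS(\shs(\shm,F))\subset SS(\rhom(F,G))\subset V\plus SS(F)^a.
\]
This proves the theorem.\qed

\section{Proof of Theorem \ref{T:2}}

We may assume that $Z$ is closed, of codimension $c$. The hypothesis implies
that $Z$ is non-characteristic for $\shm$ near $\supp F$. Both sides of the
desired formula are supported in $\supp F$, so we may assume that $Z$ is
non-characteristic everywhere. The adjunction formula for the embedding of $Z$
\cite[(7.5)]{KS2} then reads
\[
\rhom_{\shd_Z}(\shm_Z,\thom(F|_Z,\sho_Z))\simeq\shs(\shm,F_Z)|_Z[2c].
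\]
Put $K=D'\C_{X\setminus Z}$. The triangle
$\C_Z[-2c]\to\C_X\to K\xrightarrow{+1}$ induces a triangle
\[
\shs(\shm,F\otimes K)\to\shs(\shm,F)\to\shs(\shm,F_Z)[2c]\xrightarrow{+1}.
\]
It remains to see that the stalk of the first term vanishes at each $x\in Z$.

Near $x$ we are in the model case. Put $B=\rhom(F,G)$. Since
$SS(K)\subset T^*_ZX\cup T^*_XX$, the hypothesis and \eqref{eq:hom} give
$SS(K)\cap SS(B)\subset T^*_XX$. Under this condition, $K$ being
$\R$-constructible, one has $\rhom(K,B)\simeq D'K\otimes B$
\cite[Proposition 5.4.14]{KS1}. Hence, by Corollary \ref{C:comp}, near $x$,
\[
\shs(\shm,F\otimes K)\prec\rhom(F\otimes K,G)\simeq\rhom(K,B)\simeq
B_{X\setminus Z}.
\]
We conclude by taking the test set $\{x\}$.\qed

\section{Proof of Theorem \ref{T:3}}

\subsection{Review on $\tmu$}

For $X$ open in $\C^n$, the complex normal deformation of the diagonal
$\Delta\subset X\times X$ is
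\[
\tilde X=\{(x,v,t)\in X\times\C^n\times\C;\ x-tv\in X\}.
\]
Let $p\colon\tilde X\to X\times X$ be the map $(x,v,t)\mapsto(x,x-tv)$, let
$q_1,q_2$ be the projections of $X\times X$, and put $p_k=q_k\circ p$. We
identify $TX$ with $\{t=0\}$, and we set $\Omega=\{t\in\R,\ t>0\}$ and
$\tilde F=(p_2^{-1}F)_\Omega$. The temperate specialization of \cite{A} is, up
to a shift,
\[
\tnu(F,\sho_X)=
\rhom_{\shd_{\tilde X}}\bigl(\shd_{\tilde X\to X},
\thom(\tilde F,\sho_{\tilde X})\bigr)\big|_{TX},
\]
where the transfer module is that of $p_1$. It is a conic complex of
$\tau^{-1}\shd_X$-modules, and $\tmu(F,\sho_X)$ is its Fourier--Sato transform.
The action of $\she_X$ on the cohomology of the latter extends that of
$\pi^{-1}\shd_X$.

We also quote the invariance by contact transformations \cite[\S 5.5]{A} (see
also \cite{P}). Let $\chi$ be a germ of homogeneous complex symplectic
isomorphism from $\dot T^*X$ to $\dot T^*X'$. Then there exist
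$F'\in\Rc(\C_{X'})$ and a ring isomorphism $\chi_*\she_X\simeq\she_{X'}$
respecting orders and principal symbols, such that, near the base point,
\[
SS(F')=\chi(SS(F)),\qquad \chi_*\tmu(F,\sho_X)\simeq\tmu(F',\sho_{X'}).
\]
On cohomology, the last isomorphism is compatible with the ring isomorphism.

\subsection{Reduction to the model case}

The statement is local on $U$, and $\shm$ vanishes outside $V$. Near a point of
$V$, a contact transformation puts the regular involutive manifold $V$ in the
form $X\times_YT^*Y$. By the invariance just quoted, we may assume that we are
in the model case. By (R1) and (R2), the sequences \eqref{eq:res} exist with
$\she_X\shl$ in place of $\shl$. Lemmas \ref{L:dev} and \ref{L:ss} then reduce
us to $\shm=\she_X\shl$. In view of \eqref{eq:cone}, it is enough to prove
\begin{equation}\label{eq:model}
SS\bigl(\rhom_{\pi^{-1}\shd_X}(\pi^{-1}\shl,\tmu(F,\sho_X))\bigr)
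\subset C(V,SS(F)).
\end{equation}

\subsection{End of the proof}

The complex in \eqref{eq:model} is the Fourier--Sato transform of
\[
A=\rhom_{\tau^{-1}\shd_X}(\tau^{-1}\shl,\tnu(F,\sho_X))
\simeq\shs(\shd_{\tilde X\to Y},\tilde F)|_{TX}.
\]
The isomorphism holds because both sides are the Koszul complex of
$\thom(\tilde F,\sho_{\tilde X})|_{TX}$ for $\partial_z,\partial_v,\partial_t$.
The projection $f\circ p_1\colon\tilde X\to Y$ is again a model case. So
Corollary \ref{C:comp}\,(i), restricted to $TX$, gives
\[
A\prec\rhom(\tilde F,p_1^!G)|_{TX},
\]
since $p_1^!G$ is a shift of $(f\circ p_1)^{-1}I$.

The right side is an ordinary specialization. Indeed, let
$j\colon\Omega\to\tilde X$ be the inclusion. The map $\tilde p=p\circ j$ is
smooth with fiber $\R^+$, so
\begin{align*}
\rhom(\tilde F,p_1^!G)
&\simeq Rj_*\rhom(\tilde p^{-1}q_2^{-1}F,\tilde p^{\,!}q_1^!G)\\
&\simeq Rj_*\tilde p^{-1}\rhom(q_2^{-1}F,q_1^!G)[1].
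\end{align*}
As $\{t\in\R\}$ is the real normal deformation of $\Delta$, the restriction of
this complex to $TX$ is $B[1]$, where $B=\nu_\Delta\rhom(q_2^{-1}F,q_1^!G)$. By
definition, the Fourier--Sato transform $B^\wedge$ is $\mu hom(F,G)$.

Lemma \ref{L:ss} gives $SS(A)\subset SS(B)$. The Fourier--Sato transform
preserves micro-supports under the canonical isomorphism
$T^*(TX)\simeq T^*(T^*X)$ \cite[Theorem 5.5.5]{KS1}. Hence, by \eqref{eq:muhom},
\[
SS(A^\wedge)\subset SS(\mu hom(F,G))\subset C(SS(G),SS(F))\subset C(V,SS(F)).
\]
This is \eqref{eq:model}, and the theorem is proved.\qed

\begin{remark}
The proof of \eqref{eq:model} is valid on all of $T^*X$ and makes no assumption
on the degrees of $\tmu(F,\sho_X)$. By Lemma \ref{L:dev} with
$\shr=\pi^{-1}\shd_X$, the same estimate holds with $\shl$ replaced by any
coherent $\shd_X$-module regular along an involutive vector subbundle $V$.
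\end{remark}

\end{document}
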